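\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=red]{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\newcommand{\sddbar}{{\sqrt{-1}\partial\bar{\partial}}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\orb}{{\rm orb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{A direct proof of the orbifold regularity of weak K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Singular K\"ahler-Einstein metrics enter the Yau-Tian-Donaldson problem as limits of smooth ones. By the partial $C^0$-estimate (\cite{DS}, \cite{Tian}), a Gromov-Hausdorff limit of K\"ahler-Einstein Fano manifolds is a $\mathbb{Q}$-Fano variety $X$ with klt singularities, and it carries a weak K\"ahler-Einstein metric. Berman-Boucksom-Eyssidieux-Guedj-Zeriahi \cite{BBEGZ} proved that every such metric is smooth on $X^{\reg}$. Away from a subset of codimension at least $3$, the singularities of $X$ are quotient singularities \cite[Proposition 9.3]{GKKP}. So the next place to study is the locus $X^{\orb}$ where $X$ has at most quotient singularities. This note gives a new proof of the following theorem of Li and Tian \cite{LT}. The terms are defined in Section \ref{sec-reg}.

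\begin{thm}\label{main}
Let $X$ be a $\mathbb{Q}$-Fano variety with klt singularities. Every weak K\"ahler-Einstein metric on $X$ is a smooth orbifold metric on $X^{\orb}$.
\end{thm}

Li and Tian use an orbifold resolution of $X$, constructed by C.~Xu with Deligne-Mumford stacks, and repeat the arguments for $X^{\reg}$ on that orbifold. They asked for a differential geometric proof that avoids this construction. The simplest earlier proof that we know is due to Guenancia-P\u{a}un \cite[Section 4.1]{GP}. They use Artin's approximation theorem \cite{Artin} to realize an orbifold chart inside a projective manifold that is generically finite over $X$, and there they apply \cite[Theorem B.1]{BBEGZ}. That theorem rests in turn on Yau's theorem, the uniform $L^\infty$-estimate of \cite{EGZ}, and P\u{a}un's Laplacian estimate \cite{Paun}.

Here a single estimate replaces both the algebraic construction and the regularity theorem to which it reduces the problem. We approximate the metric by smooth metrics on an ordinary resolution, and integrate the Chern-Lu inequality over one superlevel set. This bounds the approximating metrics from below by the flat metric of the chart, outside a set of small measure. Such a bound survives in the weak limit, and then the Evans-Krylov theory applies. We need no global cover of $X$, no Artin approximation, and neither of the estimates from \cite{EGZ} and \cite{Paun}. Smoothness on $X^{\reg}$ is not assumed; it is the case of a trivial local group. Apart from a log resolution and the Evans-Krylov theory, the inputs are the Aubin-Yau theorem, the smoothing of quasi-plurisubharmonic functions, and basic Bedford-Taylor theory.

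Several ideas come from earlier work. Approximations whose negative Ricci curvature is small in $L^1$ appear in Guenancia \cite{Gue}. Chen-Chiu-Hallgren-Sz\'ekelyhidi-T\^o-Tong \cite{CCHSTT} combined them with the Chern-Lu inequality and heat kernel bounds to prove that singular K\"ahler-Einstein metrics are K\"ahler currents. Our Theorem \ref{approx} is a variant of their Proposition 3.1. Guenancia-Pan-P\u{a}un \cite{GPP} applied the Chern-Lu inequality to the flat metric of a chart, with a cutoff function and Green's function bounds, to quantify orbifold regularity once it is known. What seems to be new is the integration in Step 2 below, which needs no kernel estimate and no prior regularity.

\section{Regularity on the orbifold locus}\label{sec-reg}

Let $n=\dim X$, and embed $X$ in $\mathbb{P}^N$ by $|-mK_X|$ for a suitable $m$. Let $\omega_0$ be the restriction of $\frac1m\omega_{FS}$, and let $\Omega$ be the adapted volume form
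\[
\Omega=|v^*|^{2/m}\,\big((\sqrt{-1})^{mn^2}v\wedge\bar v\big)^{1/m}.
\]
Here $v$ is a local generator of $mK_X$, and the dual generator $v^*$ is measured in the Fubini-Study metric. On $X^{\reg}$ we have $\Ric(\Omega):=-\sddbar\log\Omega=\omega_0$.

\begin{defn}
A weak K\"ahler-Einstein metric is a current $\omega=\omega_0+\sddbar\phi$, with $\phi\in L^\infty(X)\cap PSH(X,\omega_0)$, such that in the sense of pluripotential theory
\begin{equation}\label{MA}
\omega^n=e^{-\phi}\Omega.
\end{equation}
\end{defn}

Each point of $X^{\orb}$ has a chart $q:B\to B/G\cong U\subset X$, where $B\subset\mathbb{C}^n$ is the unit ball and $G\subset U(n)$ is a finite group without reflections. The map $q$ is an unramified covering over $U^{\reg}$, and $Z=q^{-1}(U^{\sing})$ has codimension at least $2$. Theorem \ref{main} asserts that $q^*\omega$ is a smooth K\"ahler form on $B$. Note that $|z|^2$ and $\omega_e=\sddbar|z|^2$ descend to $U^{\reg}$.

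Choose a projective log resolution $\pi:Y\to X$ which is an isomorphism over $X^{\reg}$, with $\pi^{-1}(X^{\sing})=E=\bigcup_iE_i$ a divisor. We identify $Y\setminus E$ with $X^{\reg}$, and write $\phi$ also for $\pi^*\phi$. Fix a K\"ahler form $\eta$ on $Y$ and put $\theta=\pi^*\omega_0\ge0$. Let $s_i$ be a defining section of $E_i$, with a smooth Hermitian norm such that $|s_i|\le1$, and put $|s|=\prod_i|s_i|$. The next statement is proved in Section \ref{sec-approx}. Constants are independent of $\ep$ unless they carry it as a subscript.

\begin{thm}\label{approx}
For $0<\ep<1$ there are K\"ahler metrics $\omega_\ep=\theta+\ep\eta+\sddbar\phi_\ep$ on $Y$, smooth $(1,1)$-forms $P_\ep\ge0$ on $Y$, and smooth functions $\ell_\ep\le0$ on $Y\setminus E$ with the following properties. Limits are taken as $\ep\to0$.
\begin{enumerate}
\item[(a)] $|\phi_\ep|\le C$, and $\phi_\ep\to\phi$ in $L^1_{\rm loc}(Y\setminus E)$. On each compact $K\subset Y\setminus E$ we have $\omega_\ep^n\ge c_K\eta^n$ with $c_K>0$.
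\item[(b)] $\Ric(\omega_\ep)\ge-\omega_\ep-P_\ep$, and $\int_YP_\ep\wedge\omega_\ep^{n-1}\to0$.
\item[(c)] $\sddbar\ell_\ep\ge-P_\ep$, $\ \ell_\ep\le\log|s|^4+C_\ep$, and $\ell_\ep\to0$ locally uniformly on $Y\setminus E$.
\end{enumerate}
\end{thm}

Write $\tr$ for the trace with respect to $\omega_\ep$, and $\Delta=\tr\sddbar$. We recall the Chern-Lu inequality (\cite{Lu}; see \cite[Section 7]{Rub}). Suppose that $\alpha$ is locally the pullback, by a holomorphic immersion, of a K\"ahler metric with bisectional curvature at most $\Lambda\ge0$. Then the Ricci bound in (b) gives
\begin{equation}\label{CL}
\Delta\log\tr\alpha\ge-1-\tr P_\ep-2\Lambda\tr\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a chart $q$ and a concentric ball $B'\Subset B$. Choose a smooth function $\zeta:\mathbb{P}^N\to[0,1]$ which equals $1$ on $q(B')$ and vanishes near $X\setminus U$. Then
\[
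\gamma=\omega_0+\zeta^4\omega_e
\]
is a smooth positive $(1,1)$-form on $X^{\reg}$. We will prove that $\omega\ge c\gamma$ for some $c>0$.

\medskip
\noindent{\bf Step 1: a differential inequality.}
Put
\[
T=\tr\omega_0,\qquad S=\tr\omega_e,\qquad W=\tr\gamma=T+\zeta^4S,\qquad R=1+\tr P_\ep.
\]
Since $\zeta$ is smooth on $\mathbb{P}^N$, we have $|\partial\zeta|^2+|\Delta\zeta|\le CT$. Apply \eqref{CL} to $\omega_0$, which comes from $\mathbb{P}^N$, and to the flat metric $\omega_e$. This gives
\[
\Delta\log T\ge-R-CT,\qquad \Delta\log(\zeta^4S)\ge-R-C\zeta^{-2}T,
\]
the second inequality holding where $\zeta>0$. There, the convexity of $\log(e^x+e^y)$ and the bound $T\le W$ yield
\[
\Delta\log W\ge\frac TW\,\Delta\log T+\frac{\zeta^4S}{W}\,\Delta\log(\zeta^4S)\ge-R-C(T+\zeta^2S).
\]
The resulting lower bound also holds in the interior of $\{\zeta=0\}$, where $W=T$. By continuity it holds on all of $X^{\reg}$.

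Next, $\big|\partial|z|^2\big|^2\le S$, so the Cauchy-Schwarz inequality gives
\[
\Delta(\zeta^2|z|^2)\ge\zeta^2S-CT-C\zeta\sqrt{TS}\ge\tfrac12\zeta^2S-C'T.
\]
We also have $\Delta(-\phi_\ep)\ge T-n$ and $\Delta\ell_\ep\ge-\tr P_\ep$. Choose $A_1$ large and then $A_2$ large, both independent of $\ep$, and set
\[
H=\log W+A_1\zeta^2|z|^2-A_2\phi_\ep+\ell_\ep.
\]
Since $T+\zeta^2S\ge W$ and $|\phi_\ep|\le C$, there are positive constants $C_1,C_2$ such that on $X^{\reg}$
\begin{equation}\label{key}
\Delta H\ge W-C_1-2\tr P_\ep,\qquad |H-\log W-\ell_\ep|\le C_2.
\end{equation}

\medskip
\noindent{\bf Step 2: integration.}
We first check that, for fixed $\ep$, the function $H$ tends to $-\infty$ along $E$. Each $y\in\pi^{-1}(\operatorname{supp}\zeta)\setminus E$ is the center of a coordinate ball of radius $C^{-1}|s|(y)$ contained in $\pi^{-1}(U)\setminus E$. On this ball $q$ has a holomorphic inverse branch $z$, and $|z|<1$. Cauchy's estimate gives $\omega_e\le C|s|^{-2}\eta$ at $y$. Hence $W\le C_\ep|s|^{-2}$ on $Y\setminus E$, and (c) gives $H\le\log|s|^2+C_\ep$.

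Let $t_0=C_2+\log(C_1+1)$. By Sard's theorem $H$ has a regular value $t\in[t_0,t_0+1]$. The set $D_\ep=\{H>t\}$ is relatively compact in $Y\setminus E$ and has smooth boundary. The outer normal derivative of $H$ is negative on that boundary, so $\int_{D_\ep}\Delta H\,\omega_\ep^n\le0$. Since $\ell_\ep\le0$, we have $W\ge C_1+1$ on $D_\ep$. Integrating \eqref{key} over $D_\ep$ therefore gives
\begin{equation}\label{small}
\int_{D_\ep}\omega_\ep^n\le2n\int_YP_\ep\wedge\omega_\ep^{n-1}\longrightarrow0.
\end{equation}

Now let $K\subset X^{\reg}$ be compact, and take $\ep$ so small that $\ell_\ep\ge-1$ on $K$. On $K\setminus D_\ep$ we have $W\le c^{-1}$, where $c=e^{-(t_0+C_2+2)}$ depends on neither $K$ nor $\ep$. Thus $\omega_\ep\ge c\gamma$ on $K\setminus D_\ep$, while $\omega_\ep\ge0$ everywhere. By \eqref{small} and (a), the $\eta^n$-measure of $K\cap D_\ep$ tends to $0$. By (a) again, $\omega_\ep\to\omega$ weakly on $X^{\reg}$. Pairing with positive test forms and letting $\ep\to0$, we obtain
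\begin{equation}\label{lower}
\omega\ge c\gamma\quad\text{as currents on }X^{\reg}.
\end{equation}

\medskip
\noindent{\bf Step 3: smoothness.}
On $B'$ write $q^*\omega=\sddbar u$, where $u$ is the sum of $q^*\phi$ and a smooth potential of $q^*\omega_0$. Then $u$ is bounded and plurisubharmonic. The pullback of a local generator of $mK_X$ is a nowhere vanishing pluricanonical form off $Z$. Since $Z$ has codimension at least $2$, it extends across $Z$ without zeros. So $q^*\Omega$ is a smooth positive volume form, and \eqref{MA} becomes
\[
(\sddbar u)^n=g\,e^{-u}\,\omega_e^n,\qquad 0<g\in C^\infty(\overline{B'}).
\]
This holds on all of $B'$, because neither side charges $Z$. As $\sddbar u$ is positive and $Z$ has measure zero, \eqref{lower} gives $\sddbar u\ge c\,\omega_e$ on $B'$. Thus $w=u-c|z|^2$ is plurisubharmonic, and
\[
nc^{n-1}\,\sddbar w\wedge\omega_e^{n-1}\le(c\,\omega_e+\sddbar w)^n\le C\omega_e^n.
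\]
It follows that $c\,\omega_e\le\sddbar u\le C\omega_e$. In particular $u\in W^{2,k}_{\rm loc}$ for all $k<\infty$, so $u\in C^1$, and $\det(u_{i\bar j})=ge^{-u}$ almost everywhere.

We finish with the Evans-Krylov theory, in the manner of Y.~Wang \cite{Wang}. Recall that $\det(u_{i\bar j})^{1/n}$ is the infimum of $\frac1n\sum a^{i\bar j}u_{i\bar j}$ over positive Hermitian matrices $a$ of determinant $1$. By the two-sided bound, we may restrict $a$ to a fixed compact set of such matrices. So $u$ solves a concave, uniformly elliptic equation with $C^1$ right-hand side, almost everywhere and hence in the viscosity sense \cite{Lions}. Solutions of such equations are locally $C^{2,\alpha}$ \cite[Theorems 6.6 and 8.1]{CC}. Schauder theory then gives $u\in C^\infty(B')$, and $\sddbar u\ge c\,\omega_e$ is a K\"ahler form. Since $B'\Subset B$ was arbitrary, the theorem follows.
\end{proof}

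\section{Approximation on the resolution}\label{sec-approx}

We now prove Theorem \ref{approx}. We use the following standard facts about a K\"ahler form $\alpha$ on the compact manifold $Y$.
\begin{enumerate}
\item[(i)] (\cite{Aubin}, \cite{Yau}) For each smooth positive volume form $\mu$, there is a smooth function $f$ with $\alpha+\sddbar f>0$ and $(\alpha+\sddbar f)^n=e^f\mu$.
\item[(ii)] (\cite{BK}) Each $\alpha$-plurisubharmonic function is a decreasing limit of smooth ones.
\item[(iii)] (Comparison principle, see \cite{GZ}) If $f_1,f_2$ are bounded and $\alpha$-plurisubharmonic, then
$\int_{\{f_1<f_2\}}(\alpha+\sddbar f_2)^n\le\int_{\{f_1<f_2\}}(\alpha+\sddbar f_1)^n$.
\item[(iv)] (Chern-Levine-Nirenberg inequality, see \cite{GZ}) If $f$ is quasi-plurisubharmonic, then $\int_Y|f|\,\eta\wedge\alpha^{n-1}$ is bounded in terms of $f$, $\eta$ and a bound for potentials of $\alpha$ on a fixed finite open cover of $Y$.
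\end{enumerate}

The klt condition says that $\pi^*\Omega=\prod_i|s_i|^{2a_i}dV$, where $a_i>-1$ and $dV$ is a smooth positive volume form. In particular $\pi^*\Omega$ is integrable. Equation \eqref{MA} holds on all of $Y$, since neither side charges $E$. Define
\[
\Omega_\ep=\prod_i(|s_i|^2+\delta_i)^{a_i}\,dV,
\]
where $\delta_i=\ep$ if $a_i\le0$, and $\delta_i=\delta\in(0,\ep]$ if $a_i>0$. For fixed $\ep$, as $\delta\to0$, this converges uniformly on $Y$ to a form that is at most $\pi^*\Omega$. So we can fix $\delta=\delta(\ep)$ such that
\begin{equation}\label{choice}
\Omega_\ep\le\pi^*\Omega+e^{\inf\phi}\ep^n\eta^n.
\end{equation}
By (ii), there are smooth $(\theta+\ep\eta)$-plurisubharmonic functions $\psi_\ep$ with $\phi\le\psi_\ep\le\sup\phi+1$ and $\|\psi_\ep-\phi\|_{L^1}\le\ep$. By (i), there is a K\"ahler metric $\omega_\ep=\theta+\ep\eta+\sddbar\phi_\ep$ with
\begin{equation}\label{MAep}
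\omega_\ep^n=e^{\phi_\ep-2\psi_\ep}\,\Omega_\ep.
\end{equation}
No a priori $L^\infty$-estimate is needed for this equation, because the given solution $\phi$ is a barrier.

\begin{lem}
The metrics $\omega_\ep$ satisfy (a).
\end{lem}

\begin{proof}
By \eqref{MA}, \eqref{choice} and $\psi_\ep\ge\phi$,
\[
(\theta+\ep\eta+\sddbar\phi)^n\ge e^{-\phi}\pi^*\Omega+\ep^n\eta^n\ge e^{-\phi}\Omega_\ep\ge e^{\phi-2\psi_\ep}\Omega_\ep.
\]
Together with \eqref{MAep} and (iii), this shows that $\{\phi_\ep<\phi\}$ has measure zero. Hence the continuous function $\phi_\ep$ is at least $\inf\phi$ everywhere. Therefore $\omega_\ep^n\ge C^{-1}\Omega_\ep$, which gives the volume bound in (a). Using $e^x-1\ge x$, we also get
\[
0\le C^{-1}\int_Y(\phi_\ep-\phi)\,\Omega_\ep\le\int_Y\big(e^{\phi_\ep}-e^{\phi}\big)e^{-2\psi_\ep}\Omega_\ep
=\int_Y(\theta+\ep\eta)^n-\int_Ye^{\phi-2\psi_\ep}\Omega_\ep.
\]
Both terms on the right tend to $\int_Y\theta^n=\int_Ye^{-\phi}\pi^*\Omega$, the second by \eqref{choice} and dominated convergence. So $\phi_\ep\to\phi$ in $L^1_{\rm loc}(Y\setminus E)$, and the averages of $\phi_\ep$ over a fixed ball in $Y\setminus E$ are bounded. The supremum of a $(\theta+\eta)$-plurisubharmonic function exceeds such an average by at most a fixed constant. Hence $\phi_\ep\le C$.
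\end{proof}

\begin{lem}
There are $P_\ep$ and $\ell_\ep$ satisfying (b) and (c).
\end{lem}

\begin{proof}
Let $\Theta_i$ be the curvature form of the norm on $\mathcal{O}(E_i)$, so that $\Theta_i=-\sddbar\log|s_i|^2$ off $E_i$. Fix $C_0$ with $\Theta_i\ge-C_0\eta$ for all $i$, and put
\[
\tau_i=\frac{\delta_i}{|s_i|^2+\delta_i},\qquad \beta_i=\Theta_i+\sddbar\log(|s_i|^2+\delta_i).
\]
The function $\log(e^x+\delta_i)$ is convex, and its derivative at $x=\log|s_i|^2$ is $1-\tau_i$. Hence $\beta_i\ge\tau_i\Theta_i\ge-C_0\tau_i\eta$. It follows that $\beta_i+2C_0\tau_i\eta$ is semipositive and dominates both $\beta_i$ and $-\beta_i$. Define
\[
P_\ep=\ep\eta+\sum_i(|a_i|+2)(\beta_i+2C_0\tau_i\eta),\qquad
\ell_\ep=2\sum_i\log\frac{|s_i|^2}{|s_i|^2+\delta_i}.
\]
Off $E$ we have $\sddbar\ell_\ep=-2\sum_i\beta_i\ge-P_\ep$, and the rest of (c) is clear. Since $\Ric(\Omega_\ep)=\theta-\sum_ia_i\beta_i$, equation \eqref{MAep} gives
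\[
\Ric(\omega_\ep)=-\omega_\ep+2(\theta+\ep\eta+\sddbar\psi_\ep)-\ep\eta-\sum_ia_i\beta_i\ge-\omega_\ep-P_\ep.
\]

It remains to integrate the terms of $P_\ep$ against $\omega_\ep^{n-1}$. The term $\ep\eta$ contributes $O(\ep)$. The form $\beta_i$ represents $2\pi c_1(\mathcal{O}(E_i))$, so
\[
\int_Y\beta_i\wedge\omega_\ep^{n-1}=2\pi\int_{E_i}(\theta+\ep\eta)^{n-1}\longrightarrow2\pi\int_{E_i}\theta^{n-1}=0,
\]
because $\dim\pi(E_i)\le n-2$. Finally, treating the cases $|s_i|^2\ge\sqrt{\delta_i}$ and $|s_i|^2<\sqrt{\delta_i}$ separately, we see that
\[
\tau_i\le\sqrt{\delta_i}+\frac{2\,\big|\log|s_i|^2\big|}{|\log\delta_i|}.
\]
The potentials $\phi_\ep$ are uniformly bounded, so (iv) with $f=\log|s_i|^2$ gives
\[
\int_Y\tau_i\,\eta\wedge\omega_\ep^{n-1}\le C\Big(\sqrt{\delta_i}+\frac1{|\log\delta_i|}\Big)\longrightarrow0.\qedhere
\]
\end{proof}

The two lemmas prove Theorem \ref{approx}, and this completes the proof of Theorem \ref{main}.

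\end{document}
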